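\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[Mass spreading for the Landau equation]{A short proof of mass spreading for the Landau equation, with sharp tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henderson, Snelson, and Tarfulea proved that solutions of the inhomogeneous Landau equation with soft potentials, $\gamma\in[-3,0)$, fill vacuum instantaneously and obey quantitative sub-Gaussian lower bounds. We give a short, self-contained proof of their theorem, using a maximum principle and two explicit barriers. One barrier contains the angular momentum $|x\times v|$, which lets us localize in space with no loss in the velocity tail. A single estimate then covers both general and well-distributed initial data. It gives the optimal tail $\exp\{-\rho|v|^{2-\gamma}\}$ in both cases, which answers a question left open by those authors.
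\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Landau equation}
Fix $\gamma\in[-3,0)$. The Landau equation for a density $f(t,x,v)\geq0$, with $x,v\in\R^3$ and $f(0,\cdot,\cdot)=f_{in}$, is
\begin{equation}\label{e:landau}
\partial_t f+v\cdot\nabla_x f=\tr\left(\bar a[f]D_v^2f\right)+\bar c[f]f .
\end{equation}
Its coefficients are the convolutions in velocity
\[
\bar a[f]=A*f,\quad A(z)=a_\gamma|z|^\gamma\left(|z|^2I-z\otimes z\right),\qquad \bar c[f]=c_\gamma|\cdot|^\gamma*f,
\]
where $a_\gamma,c_\gamma>0$. When $\gamma=-3$, $\bar c[f]$ is instead a positive multiple of $f$. We write $\vv=(1+|v|^2)^{1/2}$, and denote the mass and energy densities by
\[
M(t,x)=\int_{\R^3}f\dd v,\qquad E(t,x)=\int_{\R^3}|v|^2f\dd v .
\]

The diffusion in \eqref{e:landau} vanishes wherever $M=0$. The central result of Henderson, Snelson, and Tarfulea \cite[Theorem 1.3]{HST} is that this degeneracy disappears at once, with lower bounds on $f$ that do not depend on its derivatives. They combine it with earlier regularity estimates to obtain smoothing and a continuation criterion. This paper gives a new proof of that result. We do not revisit the two applications, or the local existence theorem of \cite{HST}.

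\subsection{Main results}
Let $H^4_{\ul}$ be the space of functions on $\R^6$ whose norms in $H^4(B_1(y)\times\R^3)$ are bounded uniformly in $y\in\R^3$. The solution space $Y^4_T$ of \cite{HST} is contained in $L^\infty([0,T],H^4_{\ul})$. The next definition is also from \cite{HST}.

\begin{definition}
The data $f_{in}$ is \emph{well-distributed with parameters $R,\delta,r>0$} if each $x\in\R^3$ admits $x_0\in B_R(x)$ and $v_0\in B_R$ for which $f_{in}\geq\delta$ on $B_r(x_0)\times B_r(v_0)$.
\end{definition}

\begin{theorem}\label{t:main}
Let $0<\underline T\leq T\leq\overline T$. Let $f\geq0$, $f\not\equiv0$, solve \eqref{e:landau} on $[0,T]$, with $e^{\rho_0\vv^2}f\in L^\infty([0,T],H^4_{\ul})$ for some $\rho_0>0$. Let $K_0$ be an upper bound for
\begin{equation}\label{e:physical}
\begin{cases}
\sup_{t,x}\left(M(t,x)+E(t,x)\right),&\text{if }\gamma\in[-2,0),\\
\sup_{t,x}\left(M(t,x)+\|f(t,x,\cdot)\|_{L^\infty(\R^3)}\right),&\text{if }\gamma\in[-3,-2).
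\end{cases}
\end{equation}
\begin{enumerate}[(i)]
\item For each $x\in\R^3$ there are $\nu,\rho>0$, depending only on $\gamma$, $K_0$, $\underline T$, $\overline T$, $f_{in}$, and an upper bound for $|x|$, such that
\begin{equation}\label{e:main}
f(t,x,v)\geq\nu\exp\left\{-\rho|v|^{2-\gamma}\right\}\qquad\text{for all }t\in[\underline T,T],\ v\in\R^3 .
\end{equation}
\item If $f_{in}$ is well-distributed with parameters $R,\delta,r$, then \eqref{e:main} holds for all $x\in\R^3$, with $\nu$ and $\rho$ depending only on $\gamma$, $K_0$, $\underline T$, $\overline T$, $R$, $\delta$, and $r$.
\end{enumerate}
\end{theorem}

In \cite{HST}, part (i) has the larger exponent $\max\{3-\gamma,4\}$, and the authors ask whether it is optimal. Theorem \ref{t:main} shows that it is not. The exponent $2-\gamma$ cannot be lowered further, by Proposition \ref{p:upper} below. For $\gamma\leq-2$, our constants also depend on fewer quantities than those of \cite{HST}; in particular, no higher moment is needed.

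One point in the original statement needs correcting. In \cite[Theorem 1.3(ii)]{HST}, only $\nu$ is listed as depending on $\underline T$, although the proof given there produces a $\rho$ that depends on $\underline T$ as well. This dependence cannot be removed. Proposition \ref{p:upper} gives solutions with well-distributed data for which \eqref{e:main} forces $\rho\geq c/\underline T$.

\subsection{Related work}
The proof in \cite{HST} alternates between two mechanisms. Transport carries a core of mass to new positions, and the diffusion generated by that core spreads it to new velocities. We keep this plan, as well as the use of a large core to reach late times. In \cite{HST} the plan is carried out with a stochastic representation of a regularized equation, which requires Schauder estimates, a uniqueness theorem, and Girsanov's theorem. A separate comparison argument then gives the tail in part (ii).

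Deterministic versions of the plan have since appeared for related equations. The same authors used barriers for the non-cutoff Boltzmann equation \cite{HSTB}, and our Lemma \ref{l:transport} is a variant of \cite[Lemma 3.1]{HSTB}. Anceschi and Zhu \cite{AZ} treated a nonlinear Fokker--Planck equation by combining a transport barrier with chains of Harnack inequalities. The closest works to ours are those of Snelson and Taylor \cite{ST}, on the Landau equation with $\gamma\geq0$, and of Golding and Henderson \cite{GH}, on the Landau--Fermi--Dirac equation. Both alternate transport and diffusion steps, and both obtain lower bounds on bounded sets of velocities. Neither gives the tails in Theorem \ref{t:main}.

Several of our tools are classical. Exponentiating a function to make it a subsolution is Hopf's device \cite{Hopf}. It was used for degenerate operators by Bony \cite{Bony}, and for kinetic equations by Villani \cite[Appendix]{Villani}. The ellipticity bound in Lemma \ref{l:coeff}(b) is a form of \cite[Lemma 4.3]{HST}, which goes back to \cite{DV,Silvestre}. Lemma \ref{l:max} is the usual truncation proof of the weak maximum principle. We prove everything we need from this list.

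\subsection{Proof ideas}
The main new ingredient is the barrier in Lemma \ref{l:diffusion}, which is an exponential of
\[
u=\frac tr-\frac{|x|^2}{r^2}-\frac{|v|-|x\times v|}{N}.
\]
The cutoff $|x|^2$ produces a transport error of size $|x\cdot v|$. Without the term $|x\times v|$, this error would lead to the exponent $3-\gamma$. The angular momentum is constant along free transport and convex in $v$, so it adds no error of its own. Its gradient, on the other hand, has a component of size $|x\cdot v|/|v|$ perpendicular to $v$. In these directions the diffusion is stronger by a factor $|v|^2$, and it absorbs the transport error. Heuristically, a fast particle stays near the core by circling it. This one barrier gives the whole tail, locally in $x$, so parts (i) and (ii) have the same proof.

Three further choices keep the argument short. First, the transport barrier has no restriction on time, so it serves to preserve the initial core, to reach distant points, and to reach late times. Second, we argue with the set of points at which the conclusion holds uniformly over a whole class of supersolutions, so no constants have to be followed from step to step. Third, the inequality $\partial_{v_iv_j}\bar a_{ij}\leq0$ gives a maximum principle directly for Sobolev functions, so we need no approximate equation and no regularity theory.

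\subsection{Organization of the paper}
Section \ref{s:prelim} contains the coefficient bounds and the maximum principle. In Section \ref{s:mass} we construct the barriers, prove Theorem \ref{t:main}, and show that it is sharp. Constants may always depend on $\gamma$ and $a_\gamma$.

\section{Preliminaries}\label{s:prelim}

The matrix $A(z)$ is nonnegative, with $\tr A(z)=2a_\gamma|z|^{\gamma+2}$ and $\xi\cdot A(z)\xi=a_\gamma|z|^\gamma|z\times\xi|^2$.

\begin{lemma}\label{l:coeff}
Let $h\geq0$ be a measurable function on $\R^3$, and let $a=A*h$.
\begin{enumerate}[(a)]
\item Suppose that $\int\vv^2h\dd v\leq K_0$ if $\gamma\geq-2$, and that $\|h\|_{L^1}+\|h\|_{L^\infty}\leq K_0$ if $\gamma<-2$. Then $\tr a(v)\leq CK_0\vv^2$.
\item If $h\geq\delta$ on $B_r$, then for all $v,\xi\in\R^3$,
\[
\xi\cdot a(v)\xi\geq a_\gamma\delta|B_r|\,(|v|+r)^\gamma\left(\tfrac25r^2|\xi|^2+|v\times\xi|^2\right).
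\]
\item If $\tr a$ is locally bounded, then $\int\tr(aD^2\varphi)\dd v\leq0$ for every compactly supported $\varphi\geq0$ in $W^{2,1}(\R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $|v-z|^{\gamma+2}\leq1+|v-z|^2\leq2\vv^2\langle z\rangle^2$ when $\gamma\geq-2$. When $\gamma<-2$, the function $|z|^{\gamma+2}$ is integrable on $B_1$ and at most $1$ elsewhere.

For (b), we have $|v-z|^\gamma\geq(|v|+r)^\gamma$ for $z\in B_r$. Moreover, the cross term vanishes by symmetry in
\[
\int_{B_r}|(v-z)\times\xi|^2\dd z=|B_r|\left(|v\times\xi|^2+\tfrac25r^2|\xi|^2\right).
\]

For (c), summing over repeated indices, we have $\partial_jA_{ij}=-2a_\gamma|z|^\gamma z_i$ in the sense of distributions. Hence $\partial_{ij}A_{ij}$ equals $-2a_\gamma(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $-8\pi a_\gamma$ times the Dirac mass at the origin if $\gamma=-3$. For smooth $\varphi$, it follows that $\int A_{ij}(v-z)\partial_{ij}\varphi(v)\dd v\leq0$ for every $z$. Multiply by $h(z)$ and integrate in $z$; Fubini's theorem applies because $|A_{ij}|\leq\tr A$. The general case follows by mollifying $\varphi$, since $a$ is locally bounded.
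\end{proof}

Given $f$, we write $a=\bar a[f]$ and define the linear operator
\[
Lw=\partial_tw+v\cdot\nabla_xw-\tr(aD^2_vw).
\]
For a $C^2$ function $\Phi$ of one variable, the chain rule reads
\begin{equation}\label{e:chain}
L\,\Phi(w)=\Phi'(w)Lw-\Phi''(w)\,\nabla_vw\cdot a\nabla_vw .
\end{equation}
By mollification, \eqref{e:chain} holds almost everywhere whenever $a$ is locally bounded and
\begin{equation}\label{e:reg}
w\text{ is continuous},\qquad\partial_tw,\ \nabla_xw,\ \nabla_vw\in L^2_{\rm loc},\qquad D_v^2w\in L^1_{\rm loc}.
\end{equation}
In that case $\Phi(w)$ also satisfies \eqref{e:reg}. Local integrability is always understood up to the ends of the time interval.

\begin{definition}
Let $\Lambda>0$. A function $f\geq0$ on $[0,T]\times\R^6$ is a \emph{$\Lambda$-supersolution} if it satisfies \eqref{e:reg}, if $\tr\bar a[f]\leq\Lambda\vv^2$ everywhere, and if $Lf\geq0$ almost everywhere.
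\end{definition}

If $f$ is a $\Lambda$-supersolution and $0\leq t_0<T$, then the Galilean transform
\begin{equation}\label{e:galileo}
(t,x,v)\mapsto f(t_0+t,\ x_0+x+tv_0,\ v_0+v)
\end{equation}
is a $2\langle v_0\rangle^2\Lambda$-supersolution on $[0,T-t_0]$. When $v_0=0$, it is again a $\Lambda$-supersolution.

\begin{lemma}\label{l:max}
Let $f$ be a $\Lambda$-supersolution on $[0,T]$, and let $D\subset\R^6$ be open. Let $w$ be continuous and bounded above on $[0,T]\times\overline D$, and let it satisfy \eqref{e:reg} on $[0,T]\times D$. Suppose that $Lw\leq0$ almost everywhere in $\{w>0\}$, and that $w\leq0$ on $\{0\}\times D$ and on $[0,T]\times\partial D$. Then $w\leq0$.
\end{lemma}

\begin{proof}
The function $W=e^{(1+2\Lambda)t}(1+|x|^2+|v|^2)$ satisfies $LW\geq0$, because $2x\cdot v-2\tr a\geq-(1+2\Lambda)(1+|x|^2+|v|^2)$. For $\eps>0$, let $\varphi=(w-\eps W)_+^3$. This function has compact support in $(0,T]\times D$, and we extend it by zero. By \eqref{e:chain}, $L\varphi\leq0$ almost everywhere. Integrating and using Lemma \ref{l:coeff}(c), we find
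\[
\int_{\R^6}\varphi(t)\dd x\dd v\leq\int_0^t\int_{\R^6}\tr(aD_v^2\varphi)\dd v\dd x\dd s\leq0 .
\]
Thus $w\leq\eps W$, and we let $\eps\to0$.
\end{proof}

\section{Mass-spreading}\label{s:mass}

Both parts of Theorem \ref{t:main} follow from one statement about supersolutions.

\begin{proposition}\label{p:main}
Given $\Lambda,\delta,r,R>0$ and $0<\underline T\leq\overline T$, there are $\nu,\rho>0$ with the following property. Let $f$ be a $\Lambda$-supersolution on $[0,T]$, with $\underline T\leq T\leq\overline T$. Suppose that $f(0,\cdot,\cdot)\geq\delta$ on $B_r(x_0)\times B_r(v_0)$, where $|v_0|\leq R$. Then
\[
f(t,x,v)\geq\nu\exp\left\{-\rho|v|^{2-\gamma}\right\}\qquad\text{on }[\underline T,T]\times B_R(x_0)\times\R^3 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:main}}

The first barrier follows free transport and uses only the upper bound on $a$. For $\eps>0$, set
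\[
q_\eps(t,x,v)=|x-tv|^2+\theta(t)\vv^2-\eps,\qquad\theta(t)=e^{2\Lambda t}(\eps+\Lambda t^3).
\]

\begin{lemma}\label{l:transport}
Let $f$ be a $\Lambda$-supersolution on $[0,T]$, with $f(0,x,v)\geq\delta$ whenever $|x|^2+\eps|v|^2<\ell^2$. Then $f\geq\delta(1-q_\eps/\ell^2)$ on $[0,T]\times\R^6$.
\end{lemma}

\begin{proof}
We have $q_\eps\geq0$ and $q_\eps(0,x,v)=|x|^2+\eps|v|^2$. Since $\theta'\geq2\Lambda(\theta+t^2)$,
\[
Lq_\eps=\theta'\vv^2-2(t^2+\theta)\tr a\geq0 .
\]
Apply Lemma \ref{l:max} to $w=\delta(1-q_\eps/\ell^2)-f$ with $D=\R^6$.
\end{proof}

The second barrier turns a core of mass into a bound at all velocities.

\begin{lemma}\label{l:diffusion}
Let $0<r\leq1/2$, and let $f$ be a $\Lambda$-supersolution with $f\geq\delta>0$ on $[0,r]\times B_r\times B_r$. Then there is $C$, depending only on $\Lambda$, $\delta$, and $r$, such that
\[
f(r,0,v)\geq\delta\exp\left\{-C\vv^{2-\gamma}\right\}\qquad\text{for all }v\in\R^3 .
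\]
\end{lemma}

\begin{proof}
Fix $v_1\in\R^3$, and let $N=2\langle v_1\rangle$ and $D=B_r\times B_{2N}$. The constants below do not depend on $N$. On $[0,r]\times\overline D$, define
\[
u(t,x,v)=\frac tr-\frac{|x|^2}{r^2}-\frac{|v|-|x\times v|}{N}.
\]
Since $|x\times v|\leq|v|/2$, we have $u\leq1$, and $u\leq0$ wherever $t=0$, $|x|=r$, or $|v|=2N$.

The function $u$ is Lipschitz. As a function of $v$, $|x\times v|$ is $|x|$ times the distance to a line. The distance to a point or a line in $\R^3$ is convex and belongs to $W^{2,1}_{\rm loc}$, with Hessian bounded by the reciprocal of that distance. So $u$ satisfies \eqref{e:reg}, and we may compute off the null set where $m:=x\times v$ vanishes.

We first bound the diffusion from below. Let
\[
\xi:=-N\nabla_vu=\frac v{|v|}-\frac{m\times x}{|m|}.
\]
Then $|\xi|\geq1-|x|\geq1/2$. Also $v\times(m\times x)=(x\cdot v)m$, because $m\cdot v=0$, and so $|v\times\xi|=|x\cdot v|$. As $|v|+r\leq3N$, Lemma \ref{l:coeff}(b) gives
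\begin{equation}\label{e:good}
\nabla_vu\cdot a\nabla_vu\geq cN^{\gamma-2}\left(1+|x\cdot v|^2\right).
\end{equation}

Next we bound $Lu$ from above. We have $v\cdot\nabla_x|m|=0$, $D_v^2|m|\geq0$, and $D^2_v|v|\leq I/|v|$. Therefore, for $r\leq|v|\leq2N$,
\begin{equation}\label{e:bad}
Lu\leq\frac1r-\frac{2x\cdot v}{r^2}+\frac{\Lambda\vv^2}{N|v|}\leq\frac1r+\frac{2|x\cdot v|}{r^2}+\Lambda\left(\frac1r+2\right)\leq C\left(1+|x\cdot v|^2\right).
\end{equation}

Let $k=C_1N^{2-\gamma}$, with $C_1=\max\{1,C/c\}$, and set
\[
g=\delta e^{-k}\left(e^{ku}-1\right).
\]
By \eqref{e:chain}, \eqref{e:good}, and \eqref{e:bad},
\[
Lg=\delta ke^{k(u-1)}\left(Lu-k\,\nabla_vu\cdot a\nabla_vu\right)\leq0\qquad\text{almost everywhere in }\{|v|\geq r\}.
\]
Where $|v|<r$, we have $g<\delta\leq f$. Where $t=0$ or $(x,v)\in\partial D$, we have $g\leq0\leq f$. Lemma \ref{l:max}, applied to $w=g-f$, yields $g\leq f$. Finally, $u(r,0,v_1)\geq1/2$ and $k\geq2$, so
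\[
f(r,0,v_1)\geq\delta e^{-k}\left(e^{k/2}-1\right)\geq\delta e^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By \eqref{e:galileo} we may assume that $x_0=v_0=0$. This replaces $\Lambda$ by $2(1+R^2)\Lambda$ and $R$ by $R(1+\overline T)$, and it shifts $v$ by at most $R$, which only changes $\nu$ and $\rho$.

Let $\mathcal F$ be the class of all $\Lambda$-supersolutions $f$, each defined on its own interval $[0,T_f]$, such that $f(0,\cdot,\cdot)\geq\delta$ on $B_r\times B_r$. An inequality for $f\in\mathcal F$ is asserted only at times in $[0,T_f]$. Call a point of $(0,\infty)\times\R^3$ \emph{good} if it has a neighborhood $U$ for which there are $\nu,\rho>0$ with
\[
f(t,x,v)\geq\nu\exp\left\{-\rho|v|^{2-\gamma}\right\}\qquad\text{for all }f\in\mathcal F,\ (t,x)\in U,\ v\in\R^3 .
\]
The good points form an open set, and a single pair $\nu,\rho$ works on any compact set of good points. The class $\mathcal F$ is determined by $\Lambda$, $\delta$, and $r$. It therefore suffices to show that every point is good, and then to use the compact set $[\underline T,\overline T]\times\overline{B_R}$.

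\subsubsection*{Step 1: A criterion for good points}
Let $t_0\geq0$ and $\eps,\ell>0$. Suppose there is $\delta'>0$ such that
\begin{equation}\label{e:hyp}
f(t_0,x,v)\geq\delta'\qquad\text{for all }f\in\mathcal F\text{ and all }(x,v)\text{ with }|x|^2+\eps|v|^2<\ell^2 .
\end{equation}
We claim that a point $(t,x)$ with $t>t_0$ is good provided that
\begin{equation}\label{e:crit}
q_\eps(t-t_0,x,v_*)<\ell^2\qquad\text{for some }v_*\in\R^3 .
\end{equation}

Indeed, by Lemma \ref{l:transport} and the continuity of $q_\eps$, there are $\delta''>0$ and a neighborhood $V$ of $(t,x,v_*)$ such that $f\geq\delta''$ on $V$ for all $f\in\mathcal F$. Choose $\sigma\in(0,1/2]$ so small that $V$ contains the cylinder
\[
\left\{(t'-s,\ x'-sv_*+y,\ v_*+z):\ 0\leq s\leq\sigma,\ |y|\leq\sigma,\ |z|\leq\sigma\right\}
\]
for all $(t',x')$ near $(t,x)$. Apply Lemma \ref{l:diffusion}, with radius $\sigma$, to the transform \eqref{e:galileo} based at $(t'-\sigma,x'-\sigma v_*,v_*)$. This gives
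\[
f(t',x',v)\geq\delta''\exp\left\{-C\langle v-v_*\rangle^{2-\gamma}\right\},
\]
with $C$ independent of $f$ and $(t',x')$. The claim follows.

Note that if $\{t_0\}\times\overline{B_\ell}$ consists of good points, then \eqref{e:hyp} holds for every $\eps>0$, because the ellipsoid in \eqref{e:hyp} is bounded.

\subsubsection*{Step 2: The origin, for short times}
By the definition of $\mathcal F$, \eqref{e:hyp} holds with $t_0=0$, $\eps=1$, and $\ell=r$. Since $q_1(t,0,0)\to0$ as $t\to0$, there is $\tau>0$ such that $(t,0)$ is good for all $t\in(0,\tau)$.

\subsubsection*{Step 3: All positions, for short times}
Fix $t\in(0,\tau)$ and $x\in\R^3$. By openness, there is $\ell\in(0,t)$ such that $[t-\ell,t]\times\overline{B_\ell}$ consists of good points. For $s\in(0,\ell)$, take $t_0=t-s$, $\eps=s^3$, and $v_*=x/s$. Then \eqref{e:hyp} holds, and
\[
q_{s^3}(s,x,x/s)\leq(1+\Lambda)e^{2\Lambda s}\left(s^3+s|x|^2\right).
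\]
This is less than $\ell^2$ when $s$ is small, so $(t,x)$ is good.

\subsubsection*{Step 4: All times}
Fix any $t>0$ and $x\in\R^3$, and let $t_0=\frac12\min\{t,\tau\}$. By Step 3, \eqref{e:hyp} holds with $\eps=1$ for every $\ell$. For $\ell$ large, \eqref{e:crit} holds with $v_*=0$. Hence $(t,x)$ is good.
\end{proof}

\subsection{From Proposition \ref{p:main} to Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
The Sobolev embedding $H^4(\R^6)\subset L^\infty(\R^6)$ gives $f\leq Ce^{-\rho_0\vv^2}$. Hence $\bar a[f]$ is locally bounded and $\alpha:=\sup\bar c[f]$ is finite. The equation then gives $\partial_tf\in L^\infty_tL^2_{\rm loc}$. Interpolating with $f\in L^\infty_tH^4_{\rm loc}$, we get $f\in C_tH^s_{\rm loc}$ for $3<s<4$, so $f$ is continuous and satisfies \eqref{e:reg}. These facts are used only qualitatively. Since $Lf=\bar c[f]f\geq0$, Lemma \ref{l:coeff}(a) shows that $f$ is a $\Lambda$-supersolution, with $\Lambda$ depending only on $K_0$.

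We have $L(e^{-\alpha t}f)\leq0$. If $f_{in}$ vanished identically, Lemma \ref{l:max} would give $f\equiv0$. So, by continuity, $f_{in}\geq\delta>0$ on some $B_r(x_0)\times B_r(v_0)$. Part (i) is now Proposition \ref{p:main} with any $R>|x|+|x_0|+|v_0|$. For part (ii), apply the proposition at each $x$, with the point $(x_0,v_0)$ supplied by the definition of well-distributed data.
\end{proof}

\subsection{Optimality of the lower bounds}

The following variant of \cite[Proposition 4.4]{HST} is not used in the proof of Theorem \ref{t:main}.

\begin{proposition}\label{p:upper}
Let $f$ be as in Theorem \ref{t:main}, with $f_{in}(x,v)=0$ for $|v|\geq1$. Then there is $C_0>0$, depending on $f$, such that
\[
f(t,x,v)\leq C_0\exp\left\{-\frac{(|v|-1)_+^{2-\gamma}}{C_0t}\right\}\qquad\text{on }(0,T]\times\R^6 .
\]
\end{proposition}

\begin{proof}
We have $|(v-z)\times v|=|(v-z)\times z|\leq|v-z||z|$. With the Gaussian bound on $f$, this gives
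\[
v\cdot av\leq a_\gamma\int_{\R^3}|v-z|^{\gamma+2}|z|^2f(t,x,z)\dd z\leq C\vv^{\gamma+2}.
\]
The function $\psi=(|v|-1)_+^{2-\gamma}$ is convex and $C^2$. For $|v|>1$,
\[
\nabla\psi\cdot a\nabla\psi\leq C_1(|v|-1)^{2-2\gamma}|v|^\gamma\leq C_1\psi .
\]
Let $\beta(t)=1/(C_1t+\eps)$ and $h=e^{-\beta\psi}$. Since $\beta'=-C_1\beta^2$,
\[
Lh=h\left(-\beta'\psi+\beta\tr(aD^2\psi)-\beta^2\,\nabla\psi\cdot a\nabla\psi\right)\geq0 .
\]
Apply Lemma \ref{l:max} to $w=e^{-\alpha t}f-\|f_{in}\|_{L^\infty}h$, with $D=\R^6$ and $\alpha=\sup\bar c[f]$, and let $\eps\to0$.
\end{proof}

For any smooth $f_{in}\geq0$ with compact support in $\R^3\times B_1$, or depending only on $v$ and supported in $B_1$, the local existence theorem \cite[Theorem 1.1]{HST} provides a solution with the regularity required in Theorem \ref{t:main}. Nonzero data of the second kind are well-distributed. For these solutions, compare Proposition \ref{p:upper} with \eqref{e:main} at $t=\underline T$ and let $|v|\to\infty$. We see that the exponent $2-\gamma$ cannot be lowered in either part of Theorem \ref{t:main}, and that $\rho\geq1/(C_0\underline T)$.

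\end{document}
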